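# Recurring Auctions with Costly Entry: A Short Proof of Efficiency and Revenue Dominance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Zhou (2023) show that, when entry is costly, re-auctioning an unsold item can yield strictly more surplus and strictly more profit than any single-round auction. We prove both results by one short, self-contained argument. A two-round auction is equivalent to a lottery between two single-round auctions, except that it spends less on entry. Splitting one entry threshold into two with the same mean therefore costs nothing to first order and saves a first-order amount. The argument raises surplus and profit together, and it can be arranged so that no type of buyer loses.

**Keywords:** recurring auctions, costly entry, sorting, reserve prices.

**JEL Classification Codes:** D44, D82.

## 1 Introduction

A house or a painting that attracts no bid is often offered again. Deng and Zhou (2023) explain why this can be good design. If bidding is costly, weak buyers can wait, and pay to enter only after learning that no strong rival exists. Their main result has two parts: a suitably priced recurring auction strictly beats every single-round auction in efficiency (their Theorem 1) and in the seller's profit (their Theorem 2). This paper gives a simpler proof of both.

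The original proof first describes the equilibrium for all horizons and reserve prices, using a single-crossing lemma and three claims, one proved by induction. For efficiency, it differentiates total surplus in both entry thresholds and then signs the response of the thresholds to a reserve price. For profit, it substitutes a formula for the reserve prices into an order-statistics expression, and combines the derivative of the result with a virtual-value first-order condition.

We need the equilibrium only for two rounds, where it follows from comparing two slopes. One observation then replaces both calculations. Discounting by $\delta$ acts like holding the second round with probability $\delta$. A two-round auction with entry thresholds $a>b$ thus resembles a lottery that runs the single-round auction with threshold $a$ with probability $1-\delta$, and the one with threshold $b$ otherwise. The two have the same discounted allocation and the same buyer payoffs, but the lottery wastes more on entry (Proposition 2). Now choose $a$ and $b$ close together, with mean equal to a given threshold $c$. To first order the lottery is as good as the auction with threshold $c$, so the saving on entry is pure gain (Proposition 3).

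No first-order condition is used, so the argument applies to every single-round auction that ever sells. It gives one recurring auction that is better on both criteria, and a small variation gives a Pareto improvement (Proposition 4).

The closest work is Deng and Zhou (2023). Besides the model and the theorems, we owe them the insight that waiting economizes on entry, the single-crossing logic of the equilibrium, and the methods of choosing thresholds before reserve prices and of perturbing a single-round auction. We do not revisit their optimal reserve price sequences or their empirical analysis. The single-round benchmark, including the efficiency of a reserve price equal to the seller's value, is due to Samuelson (1985). Stegeman (1996) and Celik and Yilankaya (2009) study optimal single-round mechanisms in that setting.

Other dynamic formats also help when participation is costly. Burguet and Sákovics (1996) study a repeated offering to buyers who enter before knowing their values. McAdams (2015) shows that making early bids observable in a second-price auction with costly bidding raises welfare and, with commitment to a reserve price, revenue.

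Treating delay as a lottery is an old idea. It is the usual way to see why, without entry costs, a committed seller gains nothing by lowering her price over time (Stokey, 1979; Riley and Zeckhauser, 1983). Our payoff formulas are instances of the envelope formula of Myerson (1981). What we add is the exact correction that entry costs make to the lottery, and the mean-preserving split that exploits it. No earlier result is assumed in the proofs.

Section 2 describes the model and the benchmark, Section 3 gives an example and the results, and Section 4 concludes. Appendix A contains the proofs. Appendix B contains three remarks that the proofs do not need.

## 2 Model

The model is that of Deng and Zhou. A seller values an item at $v_s$. Each of $N\ge2$ buyers privately knows his value, drawn independently from $F$ on $[\underline v,\overline v]$. Entry costs $K>0$, where $v_s<\overline v-K$. Everyone discounts by $\delta\in(0,1)$.

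The seller commits to reserve prices $r_1,\dots,r_T$ and holds an English auction in each round until the item sells or the rounds run out. Before each round, buyers simultaneously decide whether to enter. A buyer pays $K$ at most once and then remains eligible. Bidders see how many bidders are present. Past bids are public, but past entry is not. The auction is *single-round* if $T=1$ and *recurring* if $T\ge2$. We study symmetric perfect Bayesian equilibria with truthful bidding on the equilibrium path.

**Assumption 1 (Regularity).** $F$ is atomless and has a positive derivative $f$ on $(\underline v,\overline v)$.

Deng and Zhou leave this implicit: their proofs differentiate $F$ and need $f>0$ to sign the result. We use the derivative only at the threshold being split. Appendix B shows that some such condition is necessary.

Let $G:=F^{N-1}$ be the distribution of a buyer's highest rival value, and let $H(v):=\int_{\underline v}^vG(y)\,dy$.

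For a buyer with value $v$, write $x(v)$ for his discounted probability of winning, $e(v)$ for his discounted probability of paying $K$, and $u(v)$ for his expected payoff. The seller enjoys the flow $(1-\delta)v_s$ until she sells, so a sale at price $p$ in round $t$ gains her $\delta^{t-1}(p-v_s)$. Measured relative to never selling, total surplus and profit are

$$
TS=N\int\big[(v-v_s)x(v)-Ke(v)\big]\,dF(v),\qquad R=TS-N\int u(v)\,dF(v). \tag{1}
$$

**The single-round benchmark.** Let the reserve price be $r$. An entrant's gross expected gain is continuous and nondecreasing in his value, and strictly increasing once positive. So the entrants are the types above some threshold $c$. The threshold type wins only when alone. Hence $c>\underline v$ and $(c-r)G(c)=K$, unless nobody enters, in which case we set $c=\overline v$. Conversely, the reserve price $r=c-K/G(c)$ induces any given $c\in(\underline v,\overline v]$.

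A type $v>c$ has $x=G(v)$ and $e=1$, and earns $(v-r)G(c)+\int_c^v(v-y)\,dG(y)-K=H(v)-H(c)$. The equilibrium payoff is therefore

$$
u_c(v):=[H(v)-H(c)]^+,
$$

and (1) becomes

$$
TS(c)=N\int_c^{\overline v}\big[(v-v_s)G(v)-K\big]\,dF(v),\qquad R(c)=TS(c)-N\int_c^{\overline v}[1-F(v)]G(v)\,dv. \tag{2}
$$

Both integrands are continuous, so $TS$ and $R$ are continuous, and are differentiable wherever $F$ is.

## 3 An Illustrative Example and Equilibrium Analysis

### 3.1 An Illustrative Example

**Example 1.** Two buyers have values uniform on $[0,1]$, with $v_s=0$, $K=1/4$ and $\delta=1/2$.

The efficient single-round auction has reserve price $0$ and threshold $1/2$. It yields surplus $1/3$ and profit $1/6$. Suppose the seller instead tosses a fair coin to choose between the thresholds $1/2+h$ and $1/2-h$. By (2), surplus and profit each fall by $h^2$.

Now replace the coin by time. Types above $1/2+h$ enter at once, and types between the two thresholds enter if the first round fails. A buyer in this middle group no longer pays to face a rival above $1/2+h$, to whom he would surely lose. This saves $h/4-h^2/2$, which exceeds $h^2$ for small $h$. At $h=0.1$, the reserve prices are $(0.1,\,0.025)$, and surplus and profit each end up $0.01$ above the benchmark.

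### 3.2 Equilibrium Analysis

Fix thresholds $\underline v<b<a<\overline v$ and set

$$
r_1=a-\frac{K+\delta[H(a)-H(b)]}{G(a)},\qquad r_2=b-\frac{KG(a)}{G(b)}. \tag{3}
$$

These prices make type $a$ indifferent between the two rounds, and type $b$ indifferent between the second round and staying out. The same indifference conditions define the equilibrium in Deng and Zhou.

**Proposition 1 (Two-round Equilibrium).** *The two-round auction with reserve prices (3) has a symmetric equilibrium in which types above $a$ enter in round 1, types in $(b,a]$ enter in round 2 if it is held, and entrants bid truthfully. Type $v$ obtains $(1-\delta)u_a(v)+\delta u_b(v)$.*

Write $TS(a,b)$ and $R(a,b)$ for the surplus and profit in this equilibrium.

**Proposition 2 (Lottery Identity).** *For both $V=TS$ and $V=R$,*

$$
V(a,b)=\underbrace{(1-\delta)V(a)+\delta V(b)}_{\text{lottery over single-round auctions}}+\underbrace{\delta NK\,[F(a)-F(b)]\,[1-G(a)]}_{\text{entry costs saved}}. \tag{4}
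$$

Buyers are exactly as well off as in the lottery, so the whole saving goes to the seller. This is why one identity serves both objectives.

### 3.3 Dominance of Recurring Auctions

**Proposition 3 (Splitting a Threshold).** *Let $c\in(\underline v,\overline v)$, $a=c+\delta\varepsilon$ and $b=c-(1-\delta)\varepsilon$. For all sufficiently small $\varepsilon>0$, both $TS(a,b)>TS(c)$ and $R(a,b)>R(c)$.*

Splitting the best single-round threshold for each objective gives the two theorems of Deng and Zhou. Each holds for all $N\ge2$, $K>0$, $\delta\in(0,1)$ and $T\ge2$.

**Theorem 1 (Efficiency Dominance).** *There is a reserve price sequence for which the recurring auction's equilibrium surplus strictly exceeds the symmetric-equilibrium surplus of every single-round auction.*

**Theorem 2 (Revenue Dominance).** *There is a reserve price sequence for which the recurring auction's equilibrium profit strictly exceeds the symmetric-equilibrium profit of every single-round auction.*

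Preserving the mean of $H$, rather than the mean of the threshold, protects the buyers as well.

**Proposition 4 (Pareto Dominance).** *For every single-round auction that sells with positive probability, some two-round auction makes the seller strictly better off and no type of buyer worse off.*

## 4 Conclusion

A second round lets the seller imitate a lottery over entry thresholds while spending less on entry. A small mean-preserving lottery is free to first order, whereas the saving is of first order. The saving is positive because entry is costly and a marginal entrant may face a stronger rival, which is where the hypotheses $K>0$ and $N\ge2$ do their work.

## Appendix A Proofs

**Proof of Proposition 1.** Consider a buyer with value $v$ whose rivals follow the stated strategy, and let $Y$ be their highest value. Round 1 fails with positive probability, so Bayes' rule gives his beliefs at the second entry decision. Since $r_1<a$ and $r_2<b$, any rival who enters will bid. Truthful bidding is thus optimal whenever a rival is present, as no further round will be held. It is also optimal in the last round under any beliefs. Two choices remain.

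*When to enter.* If he buys whenever he is alone, entry in round 1 and entry in round 2 have present values

$$
\begin{aligned}
A(v)&=(v-r_1)G(a)+\mathbb E\big[(v-Y)^+\mathbf 1_{\{Y>a\}}\big]-K,\\
B(v)&=\delta\Big\{(v-r_2)G(b)+\mathbb E\big[(v-Y)^+\mathbf 1_{\{b<Y\le a\}}\big]-KG(a)\Big\}.
\end{aligned}
$$

Their slopes satisfy

$$
A'\ge G(a)>\delta G(a)\ge B'>0,
$$

with $B'=\delta G$ on $[b,a]$ and $A'=G$ above $a$. By (3), $B(b)=0$ and $A(a)=\delta[H(a)-H(b)]=B(a)$. So $B(v)>0$ exactly when $v>b$, and $A(v)>B(v)$ exactly when $v>a$. This is the stated entry rule. The resulting payoff vanishes up to $b$, has slope $\delta G$ on $(b,a)$, and has slope $G$ above $a$. It therefore equals $(1-\delta)u_a+\delta u_b$.

*Whether to decline when alone.* A buyer at or below the current threshold cannot profit against a rival. If he enters and declines when alone, the round brings him nothing, and he would do better to postpone or forgo entry. A buyer above the threshold does not decline in round 2, since $b>r_2$. In round 1, a lone bidder with $v>a$ gets $v-r_1$ by buying. By declining he gets $B(v)/G(a)+\delta K$, since he need not pay to enter again. Buying is better at $v=a$, because

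$$
(a-r_1)G(a)=B(a)+K>B(a)+\delta KG(a),
$$

and it remains better above $a$, because $B'<G(a)$.

Off the path, a lone first-round entrant with $v\le a$ takes the better of buying and declining. This completes the equilibrium. ∎

**Proof of Proposition 2.** Compare the two-round auction with the lottery that uses threshold $a$ with probability $1-\delta$ and threshold $b$ with probability $\delta$. They have the same $u$, by Proposition 1. In both, types $v\le b$ have $x=e=0$, types $v>a$ have $x=G(v)$ and $e=1$, and types in $(b,a]$ have $x=\delta G(v)$.

The only difference is that types in $(b,a]$ have $e=\delta$ in the lottery, but $e=\delta G(a)$ in the two-round auction, where they enter only if no rival exceeds $a$. Substituting into (1) gives (4). ∎

**Proof of Proposition 3.** Let $V$ be $TS$ or $R$. Since $(1-\delta)a+\delta b=c$ and $V$ is differentiable at $c$,

$$
(1-\delta)V(a)+\delta V(b)=V(c)+o(\varepsilon).
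$$

Also $F(a)-F(b)=f(c)\varepsilon+o(\varepsilon)$. By (4),

$$
V(a,b)-V(c)=\delta NKf(c)[1-G(c)]\,\varepsilon+o(\varepsilon), \tag{A1}
$$

which is positive for small $\varepsilon>0$. ∎

**Proof of Theorems 1 and 2.** Reserve prices above $\overline v$ shut down all rounds after the second, so we may take $T=2$. By Proposition 3, it suffices to show that $TS(c)$ and $R(c)$ each attain their maximum at some $c\in(\underline v,\overline v)$.

Because $G(\underline v)=0$ and $\overline v-v_s>K$, some $c_0\in(\underline v,\overline v)$ solves $(c_0-v_s)G(c_0)=K$. It is the threshold for the reserve price $v_s$. The first integrand in (2) is negative below $c_0$ and positive above it, so $c_0$ maximizes $TS$.

The integral subtracted from $TS$ in (2) decreases in $c$, so $R(c)\le R(c_0)$ for $c<c_0$. Hence $R$ attains its maximum on $[c_0,\overline v]$. The maximizer is not $\overline v$, because $R(\overline v)=0<R(c_0)$: with reserve price $v_s$ the seller never sells at a loss, and she sells above $v_s$ whenever two buyers enter. ∎

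**Proof of Proposition 4.** The auction's threshold $c$ is interior. Define $a$ and $b$ by

$$
H(a)=H(c)+\delta G(c)\varepsilon,\qquad H(b)=H(c)-(1-\delta)G(c)\varepsilon.
$$

Since $H'(c)=G(c)>0$, these differ from the thresholds in Proposition 3 by $o(\varepsilon)$. So (A1) still holds, and the seller gains for small $\varepsilon$. Moreover $(1-\delta)H(a)+\delta H(b)=H(c)$, so convexity of the positive part gives $(1-\delta)u_a+\delta u_b\ge u_c$. ∎

## Appendix B Supplementary Remarks

**B.1 No low reserve price is needed.** For small $\varepsilon$, both reserve prices used in Proposition 3 exceed the original one, $r=c-K/G(c)$. Indeed $r_2\to c-K>r$ as $\varepsilon\to0$, and $H(a)-H(b)\le(a-b)G(a)$ gives $r_1\ge c-K/G(a)>r$. The theorems split thresholds $c\ge c_0$, so both prices exceed $v_s$.

**B.2 The thresholds are unique.** Keep the prices (3), and consider any threshold equilibrium with first-round threshold $z$. Then $z>\underline v$, since type $\underline v$ would lose $K$ by entering. The second-round threshold is $\min\{z,\beta(z)\}$, where $\beta(z)$ solves $(\beta-r_2)G(\beta)=KG(z)$ and increases in $z$. Type $z$'s gain from entering at once is

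$$
D(z)=(z-r_1)G(z)-K-\delta\big[H(z)-H(\beta(z))\big]^+.
$$

This is negative for $z\le r_1$. For $z\ge r_1$ it is strictly increasing, because the first term rises at least as fast as $H$ and the positive part rises no faster than $H$. Equilibrium requires $D(z)=0$, or $z=\overline v$ and $D(z)\le0$. Since $D(a)=0$, we get $z=a$ and $\beta(z)=b$.

**B.3 Some regularity is necessary.** Let $N=2$, $v_s=0$, $K=1$ and $\delta=1/2$. Let $F$ spread half its mass uniformly on $[0,1]$ and half uniformly on $[5,6]$. In a threshold equilibrium with any number of rounds, type $v$ contributes $vx(v)-e(v)$ to the surplus in (1).

For $v\le1$ this is at most $0$, since $x\le e$. For $v\ge5$ it is $vG(v)-1$ if he enters in round 1. Otherwise it is at most $vG(v)/2$, which is smaller because $vG(v)\ge5/2$. The single-round auction with reserve price $0$ attains both upper bounds. So Theorem 1 can fail when the support has a gap.
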